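\documentclass[10pt,leqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of a Characterization of $\mathbb{CP}^n$]{A Short Proof of the Calabi Operator Characterization of Complex Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of El-Hasan, Li, Nienhaus, Petersen, Stanfield and Wink that recognizes $\CP^n$ among closed K\"ahler-Einstein manifolds from the spectrum of the Calabi curvature operator. A duality argument makes their sharp tensor estimate, and with it their case analysis, unnecessary. The same argument also leads to the optimal weight bound that they conjectured.
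\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of a recent rigidity theorem for K\"ahler-Einstein manifolds. On a K\"ahler manifold, the assignment
\[
Z_\alpha\otimes Z_\gamma\longmapsto \sum_{\beta,\delta} R_{\alpha\bar\beta\gamma\bar\delta}\,Z_\beta\otimes Z_\delta,
\]
written in a unitary frame, restricts to a self-adjoint endomorphism $C$ of the symmetric square $S^{2,0}$ of $T^{1,0}$. This is the Calabi curvature operator. It goes back to Calabi-Vesentini \cite{CV}, and lower bounds for sums of its smallest eigenvalues are known to restrict the Hodge numbers \cite{BNPSW}.

The result in question is due to El-Hasan, Li, Nienhaus, Petersen, Stanfield and Wink.

\begin{maintheorem}[{\cite[Theorem 1]{ELNPSW}}]\label{main}
Suppose that $(M,g)$ is a closed K\"ahler manifold with $\dim_\C M=n\ge2$ and $\Ric=\lambda g$, $\lambda\ge0$, on which $C-\frac{\lambda}{n+1}\id$ is everywhere $\frac{2(n+1)}{5}$-nonnegative. Then either $g$ is flat, or $(M,g)$ is isometric to $\CP^n$ with a multiple of the Fubini-Study metric.
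\end{maintheorem}

For $1\le k<N$, \emph{$k$-nonnegativity} of an operator with eigenvalues $a_1\le\dots\le a_N$ means that $a_1+\dots+a_m+(k-m)a_{m+1}\ge0$, where $m=\lfloor k\rfloor$.

As in \cite{ELNPSW}, we apply the Bochner technique and write the curvature term as a weighted sum of the eigenvalues of $C-\frac{\lambda}{n+1}\id$. Let $B$ be the Bochner tensor. In the notation of Section \ref{sec:prelim}, the weight of a unit eigenvector $S$ is
\begin{equation}\label{eq:weight}
w(S)=|L_SB|^2+\langle B,P_S\rangle^2,
\end{equation}
where $L_S$ is the action of $S$ on curvature tensors and $P_S$ is the projection onto $\C S$. The weights add up to $(n+1)|B|^2$, so the task is to bound each of them by $\frac52|B|^2$.

Cauchy-Schwarz bounds the two terms in \eqref{eq:weight} by $2|B|^2$ and $|B|^2$, which is not enough. The central step of \cite{ELNPSW}, their Lemma 4.5, lowers the first constant from $2$ to $\frac32$ by treating five patterns of indices one at a time. Our observation is that this step can be omitted, because the two terms cannot be large together. The second is largest when $B$ is proportional to $P_S$, and $L_S$ is small on $P_S$: one has $|L_SP_S|^2\le\frac12$. After passing to the adjoint of $L_S$, the crude bounds already give $w(S)\le\frac{12}{5}|B|^2$.

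The remaining steps are short as well. We reach the weighted sum by commuting derivatives once and evaluating one linear functional on the projections $P_S$. Since $\frac{12}{5}<\frac52$, the curvature term is positive wherever $B\ne0$, so neither symmetric spaces nor an equality case have to be examined. The proof is complete at the end of Section \ref{sec:proof}, and it quotes only the textbook facts listed in Section \ref{sec:prelim}.

If one does use the constant $\frac32$, the same argument settles \cite[Conjecture 5.2]{ELNPSW}. We do this in Section \ref{sec:optimal}, which includes a brief new derivation of that constant.

\begin{maintheorem}\label{optimal}
Every unit eigenvector $S$ of an algebraic Bochner tensor $B$ satisfies $w(S)\le2|B|^2$. Consequently, Theorem \ref{main} remains true with $\frac{2(n+1)}{5}$ replaced by any $k$ with $1\le k<\frac{n+1}{2}$.
\end{maintheorem}

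Several ingredients are taken from earlier work, although we prove them here. The weights \eqref{eq:weight}, their sum, and the crude bound for $L_S$ are from \cite[Section 4]{ELNPSW}, where it is also remarked that a strict inequality makes the tables of \cite{CV} dispensable. For the Laplacian of the Bochner tensor see also \cite{IK}. Lemma \ref{lem:weights} is a strict form of the weight principle of Petersen-Wink \cite{PW} and Nienhaus-Petersen-Wink \cite{NPW}. Passing to the adjoint is the standard way to prove Bessel-type inequalities for almost orthogonal systems, see e.g.\ \cite{Montgomery}.

Two subsequent papers treat related conditions. Dai-Fu-Lu \cite{DFL} prove rigidity under a different cone condition on $C$. Li-Petersen \cite{LP} weaken the hypotheses of the Tachibana-type theorems for the Riemannian, K\"ahler and quaternionic-K\"ahler curvature operators by estimating sums of weights over ordered eigenvectors.

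\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Manifolds are connected. Components refer to a unitary frame $Z_1,\dots,Z_n$ of $T^{1,0}$, and a sum without subscript runs over all Greek indices in it. We regard the space $\C^{n^4}$ of arrays with four indices as a real Euclidean space, with
\[
\langle T,T'\rangle=\operatorname{Re}\sum T_{\alpha\bar\beta\gamma\bar\delta}\overline{T'_{\alpha\bar\beta\gamma\bar\delta}},
\qquad |T|^2=\langle T,T\rangle .
\]
For a K\"ahler curvature tensor, our $|T|^2$ is one quarter of the quantity so denoted in \cite{ELNPSW}.

\subsection{K\"ahler Manifolds}
The following identities can be found in \cite[Chapter 2]{Chow}. At each point, the curvature tensor $R$ lies in the real vector space $\K$ of tensors with
\begin{equation}\label{eq:symmetries}
T_{\alpha\bar\beta\gamma\bar\delta}=T_{\gamma\bar\beta\alpha\bar\delta}=T_{\alpha\bar\delta\gamma\bar\beta}=\overline{T_{\beta\bar\alpha\delta\bar\gamma}} .
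\end{equation}
The Einstein condition reads $\sum_\mu R_{\alpha\bar\beta\mu\bar\mu}=\lambda g_{\alpha\bar\beta}$. The second Bianchi identity is
\begin{equation}\label{eq:bianchi}
\nabla_\mu R_{\alpha\bar\beta\gamma\bar\delta}=\nabla_\alpha R_{\mu\bar\beta\gamma\bar\delta},
\qquad
\nabla_{\bar\mu}R_{\alpha\bar\beta\gamma\bar\delta}=\nabla_{\bar\beta}R_{\alpha\bar\mu\gamma\bar\delta},
\end{equation}
and the Ricci identity, applied to one index of a tensor at a time, is
\begin{equation}\label{eq:ricci}
[\nabla_{\bar\mu},\nabla_\alpha]\xi_\gamma=\sum_\nu R_{\alpha\bar\mu\gamma\bar\nu}\,\xi_\nu,
\qquad
[\nabla_{\bar\mu},\nabla_\alpha]\xi_{\bar\beta}=-\sum_\nu R_{\alpha\bar\mu\nu\bar\beta}\,\xi_{\bar\nu}.
\end{equation}

We also use that a closed K\"ahler manifold of constant positive holomorphic sectional curvature is, up to scale, isometric to $\CP^n$. Indeed, this holds for its universal cover by \cite[Chapter IX, Section 7]{KN}, and the manifold is then simply connected by Synge's theorem.

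\subsection{Curvature Operators}
The formula defining $C$ makes sense for every $T\in\K$. It identifies $\K$ with the space of self-adjoint operators on $S^{2,0}$, in such a way that $\langle T,T'\rangle=\tr(TT')$. Under this identification $R=C$ and
\[
\id_{\alpha\bar\beta\gamma\bar\delta}=\tfrac12\bigl(g_{\alpha\bar\beta}g_{\gamma\bar\delta}+g_{\alpha\bar\delta}g_{\gamma\bar\beta}\bigr),
\qquad
\sum_\mu\id_{\alpha\bar\beta\mu\bar\mu}=\tfrac{n+1}{2}\,g_{\alpha\bar\beta}.
\]
An \emph{algebraic Bochner tensor} is a $B\in\K$ with $\sum_\mu B_{\alpha\bar\beta\mu\bar\mu}=0$. In particular, $\tr B=0$. The Bochner tensor of a K\"ahler-Einstein metric is
\[
B=R-\tfrac{2\lambda}{n+1}\id .
\]

\subsection{The Action}
Let $S\in S^{2,0}$ be a unit vector. By Takagi's factorization \cite[Section 4.4]{HJ}, there is a unitary frame in which
\[
S=\sum\rho_\alpha\, Z_\alpha\otimes Z_\alpha,\qquad \rho_\alpha\ge0,\qquad \sum\rho_\alpha^2=1 .
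\]
We fix such a frame for each $S$ and call it \emph{adapted}. In this frame, the orthogonal projection $P_S\in\K$ onto $\C S$ has the components
\begin{equation}\label{eq:P}
(P_S)_{\alpha\bar\beta\alpha\bar\beta}=\rho_\alpha\rho_\beta,
\end{equation}
and all its other components vanish. We define $L_S\colon\K\to\C^{n^4}$ by
\[
(L_ST)_{\alpha\beta\gamma\delta}=\rho_\alpha T_{\alpha\bar\beta\gamma\bar\delta}-\rho_\beta T_{\beta\bar\alpha\gamma\bar\delta},
\]
and write $\|L_S\|$ for its operator norm. The quantity $|ST|^2$ of \cite{ELNPSW} equals $4|L_ST|^2$.

This explains the notation in \eqref{eq:weight}. Note that $|P_S|=1$, and that $\langle B,P_S\rangle=\tau$ if $B(S)=\tau S$.

\section{The Bochner Formula}

Let $(M,g)$ be closed and K\"ahler-Einstein. At each point, choose a unitary eigenbasis $S_1,\dots,S_N$ of $S^{2,0}$ for $B$, where $N=\frac{n(n+1)}2$, with eigenvalues $\tau_1\le\dots\le\tau_N$. Set
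\[
a_A=\tau_A+\tfrac{\lambda}{n+1},\qquad w_A=w(S_A)=|L_{S_A}B|^2+\tau_A^2 .
\]
The $a_A$ are the eigenvalues of $C-\frac{\lambda}{n+1}\id$.

\begin{proposition}\label{prop:bochner}
The function $Q=\sum_A a_Aw_A$ is smooth, and
\[
\sum_Aw_A=(n+1)|B|^2,\qquad \int_MQ\le0 .
\]
\end{proposition}

\begin{proof}
Consider the linear functional on $\K$ given by
\[
\Phi(T)=\sum\Bigl(T_{\alpha\bar\mu\gamma\bar\nu}B_{\mu\bar\beta\nu\bar\delta}
+2\,T_{\alpha\bar\mu\nu\bar\nu}B_{\mu\bar\beta\gamma\bar\delta}
-2\,T_{\alpha\bar\mu\nu\bar\beta}B_{\mu\bar\nu\gamma\bar\delta}\Bigr)\overline{B_{\alpha\bar\beta\gamma\bar\delta}} .
\]
It does not depend on the unitary frame, and its first term is $\tr(TB^2)$. In the frame adapted to $S_A$, formula \eqref{eq:P} gives
\[
\Phi(P_{S_A})=\tau_A^2+2\sum\bigl(\rho_\alpha^2B_{\alpha\bar\beta\gamma\bar\delta}-\rho_\alpha\rho_\beta B_{\beta\bar\alpha\gamma\bar\delta}\bigr)\overline{B_{\alpha\bar\beta\gamma\bar\delta}}
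=\tau_A^2+|L_{S_A}B|^2=w_A .
\]
As the contractions of $B$ vanish, it follows that
\[
\sum_Aw_A=\Phi(\id)=\bigl(1+(n+1)-1\bigr)|B|^2=(n+1)|B|^2,
\]
and that $Q=\Phi\bigl(R-\frac{\lambda}{n+1}\id\bigr)=\Phi(R)-\lambda|B|^2$, which is smooth.

Since $\nabla B=\nabla R$, the tensor $B$ satisfies \eqref{eq:bianchi}. In particular, $\sum_\mu\nabla_{\bar\mu}B_{\mu\bar\beta\gamma\bar\delta}=\sum_\mu\nabla_{\bar\beta}B_{\mu\bar\mu\gamma\bar\delta}=0$. Hence \eqref{eq:bianchi} and \eqref{eq:ricci} yield
\begin{align*}
\sum_\mu\nabla_{\bar\mu}\nabla_\mu B_{\alpha\bar\beta\gamma\bar\delta}
&=\sum_\mu[\nabla_{\bar\mu},\nabla_\alpha]B_{\mu\bar\beta\gamma\bar\delta}\\
&=\lambda B_{\alpha\bar\beta\gamma\bar\delta}
+\sum_{\mu,\nu}\bigl(R_{\alpha\bar\mu\gamma\bar\nu}B_{\mu\bar\beta\nu\bar\delta}
-R_{\alpha\bar\mu\nu\bar\beta}B_{\mu\bar\nu\gamma\bar\delta}
-R_{\alpha\bar\mu\nu\bar\delta}B_{\mu\bar\beta\gamma\bar\nu}\bigr).
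\end{align*}
Multiply by $\overline{B_{\alpha\bar\beta\gamma\bar\delta}}$ and sum. The last two terms differ by the exchange of $\beta$ and $\delta$, so they contribute equally, and the right side becomes $\Phi(R)-\lambda|B|^2=Q$. Integration by parts now shows that
\[
\int_MQ=-\int_M\sum|\nabla_\mu B_{\alpha\bar\beta\gamma\bar\delta}|^2\le0. \qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first reduce the theorem to a bound for the highest weight.

\begin{lemma}\label{lem:weights}
Let $\lambda\ge0$, $1\le k<N$ and $0<c<\frac{n+1}{k}$. Suppose that, at every point, $C-\frac{\lambda}{n+1}\id$ is $k$-nonnegative and $w_A\le c|B|^2$ for all $A$. Then $B\equiv0$.
\end{lemma}

\begin{proof}
Put $m=\lfloor k\rfloor$ and $t=a_{m+1}$. Then $k$-nonnegativity says that $\sum_{A\le m}(t-a_A)\le kt$. In particular, $t\ge0$. Using $w_A\le c|B|^2$ for $A\le m$ and $w_A\ge\tau_A^2$ for $A>m$, we get
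\[
Q=t\sum_Aw_A+\sum_A(a_A-t)w_A\ \ge\ t\,(n+1-ck)|B|^2+(a_N-t)\,\tau_N^2 .
\]
At a point where $B\ne0$ we have $\tau_N>0$, because $\tr B=0$. The nonnegative numbers $t$ and $a_N-t$ then have sum $a_N\ge\tau_N>0$, so $Q>0$. At all other points $Q=0$. Since $\int_MQ\le0$, the tensor $B$ vanishes everywhere.
\end{proof}

Only two elementary facts about the action are needed.

\begin{lemma}\label{lem:crude}
Every unit vector $S\in S^{2,0}$ satisfies $\|L_S\|^2\le2$ and $|L_SP_S|^2\le\frac12$.
\end{lemma}

\begin{proof}
The components of $L_ST$ with $\alpha=\beta$ vanish. For $\alpha\ne\beta$ we have $\rho_\alpha^2+\rho_\beta^2\le1$, so
\[
|(L_ST)_{\alpha\beta\gamma\delta}|^2\le|T_{\alpha\bar\beta\gamma\bar\delta}|^2+|T_{\beta\bar\alpha\gamma\bar\delta}|^2
\]
by Cauchy-Schwarz. Summing gives the first claim.

By \eqref{eq:P}, the only components of $L_SP_S$ that can be nonzero are $(L_SP_S)_{\alpha\beta\alpha\beta}=-(L_SP_S)_{\beta\alpha\alpha\beta}=\rho_\alpha^2\rho_\beta$ with $\alpha\ne\beta$. As $x(1-x)\le\frac14$,
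\[
|L_SP_S|^2=2\sum_{\alpha}\rho_\alpha^4(1-\rho_\alpha^2)\le\frac12\sum_\alpha\rho_\alpha^2=\frac12. \qedhere
\]
\end{proof}

The key step is to estimate the two parts of the weight together.

\begin{lemma}\label{lem:key}
For every $B\in\K$ and every unit vector $S\in S^{2,0}$, we have $w(S)\le\frac{12}{5}|B|^2$.
\end{lemma}

\begin{proof}
Write $L=L_S$, $P=P_S$, $u=|LB|$ and $\tau=\langle B,P\rangle$. If $L^*\colon\C^{n^4}\to\K$ denotes the adjoint of $L$, then
\[
w(S)=u^2+\tau^2=\langle B,Y\rangle,\qquad\text{where } Y=L^*LB+\tau P .
\]
Since $\|L^*\|=\|L\|$, $|P|=1$ and $|LP|^2\le\frac12$,
\begin{equation}\label{eq:dual}
|Y|^2=|L^*LB|^2+2\tau\langle LB,LP\rangle+\tau^2\le\|L\|^2u^2+\sqrt2\,u|\tau|+\tau^2 .
\end{equation}
Now $\|L\|^2\le2$ and $\sqrt2\,u|\tau|\le\frac25u^2+\frac54\tau^2$, so $|Y|^2\le\frac{12}{5}u^2+\frac94\tau^2\le\frac{12}{5}w(S)$. Therefore $w(S)^2\le|B|^2|Y|^2\le\frac{12}{5}|B|^2w(S)$.
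\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $k=\frac{2(n+1)}{5}$ and $c=\frac{12}{5}$, so that $1\le k<N$ and $ck=\frac{24}{25}(n+1)$. Lemmas \ref{lem:weights} and \ref{lem:key} give $B\equiv0$, that is, $R=\frac{2\lambda}{n+1}\id$. If $\lambda=0$, then $g$ is flat. If $\lambda>0$, then $g$ has constant positive holomorphic sectional curvature, so $(M,g)$ is isometric to $\CP^n$ up to scale.
\end{proof}

\section{The Optimal Highest Weight}\label{sec:optimal}

Nothing in this section is needed for Theorem \ref{main}. To prove Theorem \ref{optimal}, we insert a better bound for $\|L_S\|$ into \eqref{eq:dual}. The bound is that of \cite[Lemma 4.5]{ELNPSW}, and we obtain it from a cyclic sum.

\begin{lemma}\label{lem:sharp}
Every unit vector $S\in S^{2,0}$ satisfies $\|L_S\|^2\le\frac32$.
\end{lemma}

\begin{proof}
Let $T\in\K$ and put
\[
x=\rho_\alpha T_{\alpha\bar\beta\gamma\bar\delta},\qquad
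y=\rho_\beta T_{\beta\bar\delta\gamma\bar\alpha},\qquad
z=\rho_\delta T_{\delta\bar\alpha\gamma\bar\beta}.
\]
By \eqref{eq:symmetries}, $x-y=(L_ST)_{\alpha\beta\gamma\delta}$. Permuting $\alpha,\beta,\delta$ cyclically permutes $x,y,z$ cyclically. Sum the inequality
\[
|x-y|^2+|y-z|^2+|z-x|^2\le3\bigl(|x|^2+|y|^2+|z|^2\bigr)
\]
over all indices, leaving out those with $\alpha=\beta=\delta$, for which the left side is zero. The result is
\[
|L_ST|^2\le3\sum_\alpha\rho_\alpha^2\,m_\alpha,
\qquad\text{where }
m_\alpha=\sum_\gamma\sum_{(\beta,\delta)\ne(\alpha,\alpha)}|T_{\alpha\bar\beta\gamma\bar\delta}|^2 .
\]
It remains to see that $2m_\alpha\le|T|^2$. Fix $\alpha$, and let $t_{ij}$ be the part of $|T|^2$ coming from the components in which exactly $i$ unbarred and $j$ barred indices equal $\alpha$. By \eqref{eq:symmetries}, $t_{ij}=t_{ji}$ and $m_\alpha=\frac12(t_{10}+t_{11})+t_{20}+t_{21}$. Thus
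\[
2m_\alpha=t_{10}+t_{11}+t_{20}+t_{02}+t_{21}+t_{12}\le|T|^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
In \eqref{eq:dual}, use $\|L\|^2\le\frac32$ and $\sqrt2\,u|\tau|\le\frac12u^2+\tau^2$. This gives $|Y|^2\le2w(S)$, and hence $w(S)\le2|B|^2$. For $k<\frac{n+1}{2}$, Lemma \ref{lem:weights} then applies with $c=2$, and we conclude as in the proof of Theorem \ref{main}.
\end{proof}

\begin{example}
Consider the Einstein product $\CP^1\times\CP^1$ with $\lambda=3$, and let $Z_1,Z_2$ be tangent to the factors. The operator $C$ has the eigenvalues $0,3,3$, so $(\tau_A)=(-2,1,1)$ and $|B|^2=6$. For $S=Z_1\otimes Z_1$ and $S=Z_2\otimes Z_2$ we have $|L_SB|^2=2|B_{1\bar22\bar1}|^2=2$. Thus $w_2=w_3=3$, and Proposition \ref{prop:bochner} gives $w_1=12=2|B|^2$. Extending $B$ by zero shows that the constant $2$ in Theorem \ref{optimal} is optimal in every dimension $n\ge2$.

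Moreover, $(a_A)=(-1,2,2)$ is $\frac32$-nonnegative. So for $n=2$ the range $k<\frac{n+1}{2}$ cannot be enlarged.
\end{example}

\end{document}
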